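\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lex}{\le_{\mathrm{lex}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Proper Colorings and the Poincar\'e Pairing on Regular Semisimple Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shareshian and Wachs conjectured, and Brosnan--Chow and Guay-Paquet proved, that the dot action on the cohomology of a regular semisimple Hessenberg variety has graded Frobenius characteristic $\omega X_G(t)$, where $X_G(t)$ is the chromatic quasisymmetric function of the associated graph. We give a short direct proof.

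We show that the classes on which a Young subgroup acts by the sign character have a basis indexed by proper colorings. The basis is obtained by antisymmetrizing classes of cells, and it is linearly independent by triangularity. It spans because, after one substitution, the improper colorings drop out of the localization formula for the Poincar\'e pairing. The proof uses no perverse sheaves, Hopf algebras or modular law, and it involves no induction on the graph.
\end{abstract}

\section{Introduction}\label{intro}

Let $\bm=(m_1,\ldots,m_{n-1})$ be a \emph{Hessenberg function}, that is, a weakly increasing list of integers with $i\le m_i\le n$. It determines an indifference graph $G=G(\bm)$, with vertices $1,\ldots,n$ and edge set
\[
E:=\{(i,j): i<j\le m_i\}.
\]
Stanley's chromatic symmetric function~\cite{stanley-xg} has been studied intensively for these graphs, owing to a positivity conjecture of Stanley and Stembridge~\cite{ss}. Shareshian and Wachs~\cite{sw} refined it to the \emph{chromatic quasisymmetric function} $X_G(t)$, which counts the proper colorings of $G$ by their ascents.

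The same data also determine a variety. For a diagonal $n\times n$ matrix $y$ with distinct eigenvalues, the \emph{regular semisimple Hessenberg variety}~\cite{dps} is
\[
\sH=\sH(\bm,y):=\{\text{complete flags $F_\bullet$ in $\CC^n$}: yF_i\subseteq F_{m_i}\text{ for all $i<n$}\}.
\]
(Every regular semisimple matrix is conjugate to such a $y$.) Tymoczko~\cite{tymoczko} defined a representation of $S_n$ on the cohomology of $\sH$, the \emph{dot action}. Write $\chi_{\bm,d}$ for its character on $\HH^{2d}(\sH)$. Shareshian and Wachs conjectured that
\begin{equation}\label{eq:sw}
\sum_d t^d\,\ch\chi_{\bm,d}=\omega X_{G(\bm)}(t),
\end{equation}
where $\ch$ is the characteristic map and $\omega$ is the standard involution on symmetric functions. This was proved by Brosnan and Chow~\cite{bc}, and independently by Guay-Paquet~\cite{gp}.

The purpose of this paper is to give a simpler proof of~\eqref{eq:sw}, for all $\bm$ (Theorem~\ref{thm:sw}). We deduce it from the following statement, which is made precise in Theorem~\ref{thm:basis}.

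\begin{theorem}\label{thm:intro}
Let $W=S_{\alpha_1}\times\cdots\times S_{\alpha_\ell}$ be a Young subgroup of $S_n$. The subspace of $\HH^{2d}(\sH)$ on which $W$ acts by the sign character has a basis indexed by the proper colorings of $G$ that have $d$ ascents and use each color $k$ exactly $\alpha_k$ times.
\end{theorem}

Here is the idea. The torus-fixed points of $\sH$ are indexed by permutations, so their $W$-orbits are indexed by all colorings, proper or not, with the given multiplicities. Each proper coloring yields a $W$-alternating class of the right degree, and these classes are visibly independent. It remains to bound the total dimension of the alternating classes, which by Poincar\'e duality is the rank of the intersection pairing on them. Localization writes the pairing of $f$ and $g$ as a sum of fractions, one for each fixed point. A monochromatic edge contributes a linear factor once to the denominator, but twice to the numerator, because this factor divides the values of both $f$ and $g$. When we set all such factors to zero, only the proper colorings survive, and so their number bounds the rank.

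Section~\ref{prelim} fixes notation and states the facts that we quote: the cell decomposition of $\sH$, the definition of the dot action, and the localization formula. All of them predate the conjecture. Section~\ref{classes} constructs the classes, Section~\ref{pairing} proves the rank bound, and Section~\ref{character} deduces~\eqref{eq:sw}.

\subsection{Previous work}

Brosnan and Chow~\cite{bc} determine the dot action from the \emph{invariants} of Young subgroups. They identify the action with monodromy, use the local invariant cycle theorem and a palindromicity criterion to pass to regular Hessenberg varieties, and finish with a reciprocity theorem and a bijection. We keep their plan of testing the representation against Young subgroups. With the sign character in place of the trivial one, the numbers to be matched are those in the definition of $X_G(t)$, so no combinatorial translation is needed. We do not reprove their results on monodromy and local invariant cycles.

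The closest earlier argument is that of Guay-Paquet~\cite{gp}. By decomposing equivariant cohomology rings, he shows that the character of the dot action respects the product and coproduct of a Hopf algebra of Dyck paths. A universality theorem for quasisymmetric functions then reduces~\eqref{eq:sw} to the sign component for the full group $S_n$, which he computes. The idea that the sign character detects the absence of edges is thus his, and our Lemma~\ref{lem:div} is a version of it for Young subgroups. The new step here is the rank bound of Section~\ref{pairing}. It makes both the decompositions and the Hopf algebra unnecessary.

A third route rests on the theorem of Abreu and Nigro~\cite{an} that a function of $\bm$ obeying the \emph{modular law} is determined by its values on disjoint unions of complete graphs. One checks the law and the initial values for each side of~\eqref{eq:sw}. For the geometric side, Precup and Sommers~\cite{ps} use perverse sheaves, Kiem and Lee~\cite{kl} use blowups of generalized Hessenberg varieties, and Horiguchi, Masuda and Sato~\cite{hms} give an elementary argument with blowups of moment graphs. Guay-Paquet~\cite{gp-dd} has also obtained the modular relation from divided differences. Our proof needs neither the law nor the uniqueness theorem, since it never compares $\sH$ with another Hessenberg variety.

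Finally, Cho, Hong and Lee~\cite{chl} computed the action of simple reflections on the classes of cells. The independence statement in Section~\ref{classes} could also be extracted from their Theorem~B(1); we prove it directly.

\subsection{Related work}

The Stanley--Stembridge conjecture has been proved by Hikita~\cite{hikita}, and a proof of its graded refinement is given in the preprint~\cite{openai}. For recent work on the dot action in other Lie types, see~\cite{bhl,lps}. We use none of these results.

\section{Preliminaries}\label{prelim}

\subsection{General notation}

Write $\PP$ for the set of positive integers and $[n]$ for $\{1,\ldots,n\}$. A \emph{coloring} is any map $\kappa:[n]\to\PP$. It is \emph{proper} if $\kappa(i)\ne\kappa(j)$ for all $(i,j)\in E$. Put
\[
\asc\kappa:=\#\{(i,j)\in E:\kappa(i)<\kappa(j)\},\qquad
\bx_\kappa:=x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
A permutation $w\in S_n$ is in particular a coloring, so $\asc w$ is defined. By definition,
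\[
X_G(t):=\sum_{\kappa\text{ proper}}t^{\asc\kappa}\,\bx_\kappa .
\]
We write $\lex$ for the lexicographic order on colorings, regarded as words. We write $\le$ for the Bruhat order on $S_n$, which is generated by the relations $w<w\circ(i\;j)$ with $i<j$ and $w(i)<w(j)$.

\subsection{Symmetric functions}

Every monomial of degree $n$ equals $\bx_c$ for a unique weakly increasing map $c:[n]\to\PP$. Fix such a $c$, and let
\[
W:=\{\sigma\in S_n: c\circ\sigma=c\},
\]
a Young subgroup. For a representation $V$ of $S_n$, let
\[
V^-:=\{v\in V:\sigma\cdot v=\sgn(\sigma)\,v\text{ for all }\sigma\in W\}.
\]
This is the image of the projector $\pi:=|W|^{-1}\sum_{\sigma\in W}\sgn(\sigma)\,\sigma$. The following is standard.

\begin{proposition}\label{prop:frob}
If $V$ is a finite-dimensional complex representation of $S_n$ with character $\chi$, then $\dim V^-$ is the coefficient of $\bx_c$ in $\omega\ch\chi$.
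\end{proposition}

\begin{proof}
Let $\lambda$ be the partition formed by the exponents of $\bx_c$. The character induced from the sign character of $W$ has characteristic $e_\lambda$. Frobenius reciprocity gives $\dim V^-=\langle\ch\chi,e_\lambda\rangle=\langle\omega\ch\chi,h_\lambda\rangle$, and the $h_\lambda$ are dual to the monomial symmetric functions. See \cite[Sections 7.9 and 7.18]{ec2}.
\end{proof}

\subsection{Hessenberg varieties}

Cohomology has complex coefficients, and we say that a class in cohomological degree $2d$ has \emph{degree $d$}. The diagonal torus $T$ acts on $\sH$. Set
\[
A:=\HH^*_T(\mathrm{pt})=\CC[z_1,\ldots,z_n],\qquad L:=\HH^*_T(\sH),\qquad H:=\HH^*(\sH),
\]
and let $A_+:=(z_1,\ldots,z_n)$. We identify $w\in S_n$ with the flag whose $i$th member is spanned by the standard basis vectors numbered $w(1),\ldots,w(i)$.

\begin{fact}[{De Mari--Procesi--Shayman \cite[Sections II--III]{dps}}]\label{f:dps}
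The variety $\sH$ is smooth and projective, of pure dimension $|E|$. Its $T$-fixed points are the flags $w\in S_n$, and the tangent weights at $w$ are $z_{w(j)}-z_{w(i)}$ for $(i,j)\in E$. The intersections of $\sH$ with the Schubert cells form a paving by affine spaces, in which the cell containing $w$ has codimension $\asc w$.
\end{fact}

For $f\in L$, write $f(w)\in A$ for the restriction of $f$ to $w$, and $\bar f$ for the image of $f$ in $H$. Let $\xi_w\in L$ be the class of the closure of the cell containing~$w$; it has degree $\asc w$. As for any $T$-stable affine paving of a smooth projective variety, the $\xi_w$ form an $A$-basis of $L$, and the $\bar\xi_w$ form a $\CC$-basis of $H=L/A_+L$. (See \cite[Chapter 4]{af}, or \cite[Section 2]{chl}, where the opposite cells are used.) Moreover,
\begin{equation}\label{eq:tri}
\xi_w(v)=0\text{ unless }v\le w,\qquad\text{and}\qquad\xi_w(w)\ne0.
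\end{equation}
Indeed, the closure of the cell lies in the Schubert variety of $w$, and $\xi_w(w)$ is the product of the weights normal to the cell.

Let $S_n$ act on $A$ by $\sigma(z_a)=z_{\sigma(a)}$.

\begin{fact}[Goresky--Kottwitz--MacPherson \cite{gkm}, Tymoczko \cite{tymoczko}]\label{f:gkm}
Restriction to the fixed points identifies $L$ with the ring of maps $f:S_n\to A$ such that
\begin{equation}\label{eq:gkm}
f(w)\equiv f(w\circ(i\;j))\pmod{z_{w(j)}-z_{w(i)}}
\end{equation}
for all $w\in S_n$ and $(i,j)\in E$. The formula
\begin{equation}\label{eq:dot}
(\sigma\cdot f)(w):=\sigma\bigl(f(\sigma^{-1}w)\bigr)
\end{equation}
defines an action of $S_n$ on $L$ by graded ring automorphisms preserving $A_+L$.
\end{fact}

The induced action on $H$ is, by definition, the dot action. Our last ingredient is the localization formula, written out for the weights in Fact~\ref{f:dps}.

\begin{fact}[Atiyah--Bott \cite{ab}, Berline--Vergne \cite{bv}]\label{f:loc}
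For $f\in L$, the sum
\begin{equation}\label{eq:loc}
\int f:=\sum_{w\in S_n}\frac{f(w)}{\eu(w)},\qquad\text{where}\quad
\eu(w):=\prod_{(i,j)\in E}(z_{w(j)}-z_{w(i)}),
\end{equation}
is a polynomial. Its constant term is the ordinary integral $\int_{\sH}\bar f$.
\end{fact}

\section{The class of a proper coloring}\label{classes}

We keep $c$ and $W$ fixed, and abbreviate $c\circ w$ to $cw$. The map $w\mapsto cw$ identifies the cosets $Ww$ with the colorings $\kappa$ such that $\bx_\kappa=\bx_c$. Let
\[
K:=\{\text{proper colorings $\kappa$ with }\bx_\kappa=\bx_c\}.
\]
Since $c$ is weakly increasing,
\begin{align}
v\le w&\implies cv\lex cw,\label{eq:mono}\\
cw\in K&\implies\asc w=\asc cw.\label{eq:asc}
\end{align}
For~\eqref{eq:mono}, a generating relation of the Bruhat order either leaves the word $cw$ unchanged or exchanges a letter with a larger letter to its right. For~\eqref{eq:asc}, if $cw(i)\ne cw(j)$, then these two numbers are in the same order as $w(i)$ and $w(j)$.

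For $\kappa\in K$, let $w_\kappa$ be a Bruhat-minimal element of the coset $\{w:cw=\kappa\}$, and define
\begin{equation}\label{eq:eta}
\eta_\kappa:=\sum_{\sigma\in W}\sgn(\sigma)\,\sigma\cdot\xi_{w_\kappa}\in L^-.
\end{equation}
By~\eqref{eq:asc}, this class is homogeneous of degree $\asc\kappa$.

\begin{proposition}\label{prop:indep}
The classes $\bar\eta_\kappa\in H^-$, for $\kappa\in K$, are linearly independent.
\end{proposition}

\begin{proof}
By \eqref{eq:tri} and \eqref{eq:dot}, the term of~\eqref{eq:eta} indexed by $\sigma$ vanishes at $v$ unless $\sigma^{-1}v\le w_\kappa$. Since $c\sigma^{-1}v=cv$, it follows from~\eqref{eq:mono} that $\eta_\kappa(v)=0$ unless $cv\lex\kappa$. At $v=w_\kappa$ only $\sigma=1$ contributes, by minimality, so $\eta_\kappa(w_\kappa)\ne0$.

Expand $\eta_\kappa=\sum_{v\in S}a_v\xi_v$, where $S\subseteq S_n$ and each $a_v\in A$ is nonzero and homogeneous of degree $\asc\kappa-\asc v$. If $v$ is Bruhat-maximal in $S$, then $\eta_\kappa(v)=a_v\xi_v(v)\ne0$, so $cv\lex\kappa$. By~\eqref{eq:mono}, the same inequality then holds for every $v\in S$. On the other hand, $\eta_\kappa(w_\kappa)\ne0$ forces some $v\in S$ to satisfy $v\ge w_\kappa$, and hence $cv=\kappa$. For this $v$, the coefficient $a_v$ has degree zero by~\eqref{eq:asc}, so it remains nonzero modulo $A_+$.

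Thus, among the $v$ for which $\bar\xi_v$ occurs in $\bar\eta_\kappa$, the lexicographically largest value of $cv$ is $\kappa$. Vectors with distinct leading terms are linearly independent.
\end{proof}

\section{The Poincar\'e pairing on alternating classes}\label{pairing}

For $p\in A$, let $p|_c$ be the value of $p$ at the point $(c(1),\ldots,c(n))\in\CC^n$. Then $\sigma(p)|_c=p|_c$ for $\sigma\in W$. If $cw=\kappa$, then
\[
\eu(w)|_c=\Delta(\kappa):=\prod_{(i,j)\in E}\bigl(\kappa(j)-\kappa(i)\bigr),
\]
which is nonzero exactly when $\kappa$ is proper. Note also that, by~\eqref{eq:dot},
\begin{equation}\label{eq:alt}
f(\sigma w)=\sgn(\sigma)\,\sigma(f(w))\qquad\text{for }f\in L^-,\ \sigma\in W,\ w\in S_n.
\end{equation}

\begin{lemma}\label{lem:div}
Let $f\in L^-$ and $w\in S_n$. If $(i,j)\in E$ and $cw(i)=cw(j)$, then $z_{w(j)}-z_{w(i)}$ divides $f(w)$.
\end{lemma}

\begin{proof}
The transposition $\tau$ of $w(i)$ and $w(j)$ lies in $W$, satisfies $\tau w=w\circ(i\;j)$, and acts trivially on $A$ modulo $z_{w(j)}-z_{w(i)}$. So \eqref{eq:gkm} and \eqref{eq:alt} give
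\[
f(w)\equiv f(\tau w)=-\tau(f(w))\equiv-f(w)\pmod{z_{w(j)}-z_{w(i)}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pair}
For $f,g\in L^-$,
\begin{equation}\label{eq:pair}
\Bigl(\int fg\Bigr)\Big|_c=|W|\sum_{\kappa\in K}\frac{f(w_\kappa)|_c\;g(w_\kappa)|_c}{\Delta(\kappa)}.
\end{equation}
\end{lemma}

\begin{proof}
We show that each term $f(w)g(w)/\eu(w)$ of~\eqref{eq:loc} is a rational function regular at $c$, and compute its value there.

Suppose that $cw$ is not proper. Write $\eu(w)=pq$, where $p$ is the product of the factors with $cw(i)=cw(j)$, so that $p|_c=0$ and $q|_c\ne0$. The factors of $p$ are pairwise nonproportional linear forms, so by Lemma~\ref{lem:div}, $p$ divides both $f(w)$ and $g(w)$. The term therefore equals $pr/q$ for some $r\in A$, and it vanishes at~$c$.

Suppose that $cw=\kappa\in K$, and write $w=\sigma w_\kappa$ with $\sigma\in W$. The denominator has value $\Delta(\kappa)\ne0$. By~\eqref{eq:alt}, the numerator has value $f(w_\kappa)|_c\,g(w_\kappa)|_c$, since the two signs cancel. Each $\kappa\in K$ arises from $|W|$ permutations $w$.
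\end{proof}

\begin{proposition}\label{prop:bound}
We have $\dim H^-\le|K|$.
\end{proposition}

\begin{proof}
By Poincar\'e duality, the form $(u,u'):=\int_{\sH}uu'$ on $H$ pairs degree $d$ perfectly with degree $|E|-d$. Since $\eu(\sigma w)=\sigma(\eu(w))$, we have $\int\sigma\cdot f=\sigma(\int f)$ for all $f\in L$ and $\sigma\in S_n$. Taking constant terms shows that the form is $S_n$-invariant. Hence the projector $\pi$ is self-adjoint, and the form remains nondegenerate on its image $H^-$.

Choose a homogeneous basis $u_1,\ldots,u_N$ of $H^-$, with degrees $d_1\le\cdots\le d_N$. Let $u'_1,\ldots,u'_N$ be the dual basis of $H^-$, so that $u'_l$ has degree $|E|-d_l$. Lift $u_k$ and $u'_l$ to homogeneous elements $f_k$ and $g_l$ of $L$. After applying $\pi$, we may assume that the lifts lie in $L^-$.

Consider the $N\times N$ matrix $P$ with entries $P_{kl}:=\int f_kg_l$. The entry $P_{kl}$ is a homogeneous polynomial of degree $d_k-d_l$, with constant term $\delta_{kl}$. For $k\le l$ the degree is at most zero, so $P_{kl}=\delta_{kl}$. Thus $P$ is unitriangular, and $P|_c$ has rank $N$. But~\eqref{eq:pair} expresses $P|_c$ as a sum of $|K|$ matrices of rank at most one. Therefore $N\le|K|$.
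\end{proof}

\begin{example}
Take $\bm=(2,3)$, so that $G$ is the path on three vertices and $\sH$ is the projective plane blown up at the three coordinate points. For $c=(1,1,2)$, the only element of $K$ is $\kappa=(1,2,1)$, which has one ascent. The class $\bar\eta_\kappa$ is the difference of the first two exceptional curves. Here $w_\kappa=132$, $\eta_\kappa(w_\kappa)=z_3-z_1$ and $\Delta(\kappa)=-1$, so~\eqref{eq:pair} gives the expected self-intersection number $-2$.
\end{example}

\section{The character of the dot action}\label{character}

We can now prove Theorem~\ref{thm:intro} in its precise form.

\begin{theorem}\label{thm:basis}
For every $d$, the classes $\bar\eta_\kappa$ with $\kappa\in K$ and $\asc\kappa=d$ form a basis of $\HH^{2d}(\sH)^-$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:indep} and~\ref{prop:bound}, the $\bar\eta_\kappa$ with $\kappa\in K$ form a basis of $H^-$. Each $\bar\eta_\kappa$ is homogeneous of degree $\asc\kappa$.
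\end{proof}

\begin{theorem}[Brosnan--Chow \cite{bc}, Guay-Paquet \cite{gp}]\label{thm:sw}
For every Hessenberg function $\bm$ and every $d$, the coefficient of $t^d$ in $\omega X_{G(\bm)}(t)$ is $\ch\chi_{\bm,d}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:frob} and Theorem~\ref{thm:basis}, the coefficient of $\bx_c$ in $\omega\ch\chi_{\bm,d}$ is the number of proper colorings $\kappa$ with $\bx_\kappa=\bx_c$ and $\asc\kappa=d$. By definition, this is also the coefficient of $t^d\bx_c$ in $X_{G(\bm)}(t)$. Since $\bx_c$ was an arbitrary monomial of degree $n$,
\[
X_{G(\bm)}(t)=\sum_d t^d\,\omega\ch\chi_{\bm,d}.
\]
In particular $X_{G(\bm)}(t)$ is symmetric, a theorem of Shareshian and Wachs \cite[Theorem 4.5]{sw} that we did not need to assume. Applying $\omega$ completes the proof.
\end{proof}

\end{document}
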